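\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vt}{\vartheta}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Braided symmetric algebras and Poisson closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The braided symmetric algebra of a $U_q(\g)$-module $V$ is compared with
the Poisson closure of $S(V)$. The conjecture of Berenstein and Zwicknagl,
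that the first is a flat deformation of the second, is disproved for every
semisimple $\g$ not of type $A_1$, $A_2$, $B_2$ or $G_2$; from rank 7 on it
fails for simple $V$. We show that it holds up to nilpotents for all $\g$
and $V$.
\end{abstract}

\section{Introduction}

A finite-dimensional module $V$ over $U_q(\g)$ determines a quantum vector
space. Its algebra $S_q(V)$, the braided symmetric algebra of Berenstein
and Zwicknagl \cite{BZ}, is the quotient of the tensor algebra by the
deformed antisymmetric tensors. It is usually smaller than the polynomial
ring $S(V)$. One reason is visible classically: the $r$-matrix bracket on
$S(V)$ need not satisfy the Jacobi identity. Imposing that identity gives
the Poisson closure $P(V)$. The algebra $S_q(V)$ is a flat deformation of a
quotient of $P(V)$, and it has been conjectured that this quotient is always
$P(V)$ itself \cite{BZ,Z2}. The conjecture is known for the simple modules
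with $P(V)=S(V)$, which were classified in \cite{Z1}, and for the simple
modules over $\mathfrak{sl}_2$ \cite{BZ,Z2}. For general $V$, Chirvasitu
and Tucker-Simmons \cite{CT} showed that the symmetric and the exterior cube
shrink by the same amount.

The idea we use comes from Zakrzewski's construction of braided Poincar\'e
groups \cite{Zak}. The $R$-matrix of his Minkowski space is a product of two
Hecke matrices, with parameters $q$ and $\bar q$. The cubic monomials
survive only if the two factors compensate each other exactly, which happens
for $\bar q^2=q^{\pm2}$. In just these cases the deformed antisymmetrizer
projects on a single eigenspace of one of the two product $R$-matrices, the
property on which his braided translations rest.

Here we apply this test to the cube of a general module, where each member
of a family of orthogonal simple roots provides one factor. A factor
contributes an angle depending on $q$, and a cubic element survives when the
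angles cancel. The Poisson closure sees only their lowest Taylor
coefficients. For two Hecke factors this makes no difference. For four it
does, because $1^2+7^2=5^2+5^2$, and the conjecture fails.

We then prove that the failure is confined to nilpotents: the classical
limit of $S_q(V)$ and the algebra $P(V)$ always define the same variety. For
this we classify the stabilizers of the points of that variety, and reduce
to the quantization of symmetric spaces by Donin and Shnider \cite{DS}. The
orbits of this kind in the adjoint module were found by Gurevich and
Panyushev \cite{GP}.

Section 2 fixes the notation and states the conjecture. Section 3 describes
the factors and their angles. The counterexamples are obtained in Section 4,
and the positive result in Section 5. Section 6 writes out a counterexample
for the Lorentz algebra. Three propositions are proved in the Appendix.

\section{Braided symmetric algebras}

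Let $\g\ne0$ be a complex semisimple Lie algebra and $G$ the corresponding
simply connected group. We fix the invariant form $(\ ,\ )$ used to define
$U_q(\g)$, so $(\alpha,\alpha)/2$ is a positive integer for each root
$\alpha$. Let $t\in\g\ot\g$ be the inverse tensor. The parameter $q$ is an
indeterminate, and $[n]=(q^n-q^{-n})/(q-q^{-1})$. All modules are
finite-dimensional and of type 1, and a $U_q(\g)$-module is denoted by the
same letter as the corresponding $\g$-module. Subscripts refer to legs of
tensor products, and $\tau$ is the flip.

The eigenvalues of the braiding on $V\ot V$ have the form $\pm q^x$ with $x$
rational. Replacing each of them by its sign we get an involution $\sigma$,
and
\[
S_q(V):=T(V)/\langle\,\operatorname{im}(1-\sigma)\,\rangle .
\]
To pass to the classical limit put $q=e^{\hbar/2}$. Let $\sigma_j$ be
$\sigma$ acting in the legs $j,j+1$ of $V^{\ot m}[[\hbar]]$, and let $I_m$
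be the sum of the images of the operators $1-\sigma_j$. The lowest
coefficients of the elements of $I_m$ form a subspace
$\bar I_m\subset V^{\ot m}$. The algebra
\[
S_0(V):=\bigoplus_m V^{\ot m}/\bar I_m
\]
is a quotient of $S(V)$. In each degree it has the same multiplicities of
simple modules as $S_q(V)$.

The tensor $\varphi:=[t_{12},t_{23}]$ belongs to $\Lambda^3\g$, so it maps
antisymmetric tensors in $V^{\ot3}$ to symmetric ones. Up to a non-zero
factor, it is the Jacobiator of the bracket on $S(V)$ defined by the
antisymmetric part of the standard $r$-matrix. The {\em Poisson closure} is
therefore
\[
P(V):=S(V)/\langle\,\varphi(\Lambda^3V)\,\rangle .
\]

We use the following results of Drinfeld \cite{D1,D2}. There is a series
\[
\Phi(A,B)=\exp(\gamma[A,B]+\ldots),\qquad \gamma\neq0,\qquad
\Phi(B,A)=\Phi(A,B)^{-1},
\]
whose logarithm is a Lie series containing only terms of even degree, with
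two properties. First, for any Lie algebra with an invariant symmetric
tensor $t$, the associator $\Phi(\hbar t_{12},\hbar t_{23})$ and the
braiding $\tau e^{\hbar t/2}$ satisfy the pentagon and hexagon equations.
Second, for our $\g$ the resulting braided category is equivalent to that of
the quantum group, by a twist equal to 1 modulo $\hbar$.

Under this equivalence $\sigma$ becomes $\tau$. Placing all brackets to the
left, we may thus assume that
\begin{equation}\label{sigma}
\sigma_j=\Phi_j^{-1}\tau_{j,j+1}\Phi_j,\qquad
\Phi_j:=\Phi\Big(\hbar\sum_{i<j}t_{ij},\ \hbar t_{j,j+1}\Big).
\end{equation}
For $w\in\Lambda^3V$ this gives
$(\sigma_2-\sigma_1)w=2\gamma\hbar^2\varphi w+O(\hbar^4)$. Hence
$\varphi w\in\bar I_3$, and we recover the equivariant surjection of
\cite{BZ},
\begin{equation}\label{surj}
P(V)\longrightarrow S_0(V).
\end{equation}

\begin{Conj}[Berenstein, Zwicknagl]\label{conj}
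The map {\rm(\ref{surj})} is an isomorphism. Equivalently, $S_q(V)$ and
$P(V)$ have the same dimension in every degree.
\end{Conj}

\section{Planes of singular vectors}

Let $V_1,V_2,V_3$ be simple modules with highest weights
$\lambda_1,\lambda_2,\lambda_3$, and let $v$ be the tensor product of their
highest weight vectors. Take a simple root $\alpha$ for which the numbers
$a_j:=(\lambda_j,\alpha)$ are positive, and root vectors with
$(e_\alpha,f_\alpha)=1$. The weight
$\lambda_1+\lambda_2+\lambda_3-\alpha$ has the basis $f_1,f_2,f_3$, where
$f_j$ is obtained by applying $f_\alpha$ to the $j$-th leg of $v$. We have
$e_\alpha f_j=a_jv$. So the singular vectors of this weight form a plane
$M$, spanned by the vectors
\[
n_{jk}:=f_j/a_j-f_k/a_k .
\]
We give the weight space the scalar product
$\langle f_j,f_k\rangle=a_j\delta_{jk}$, and write $p_{jk}$ for the
orthogonal projection on $n_{jk}$. From
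\[
t_{12}f_1=\big((\lambda_1,\lambda_2)-a_2\big)f_1+a_1f_2,\qquad
t_{12}f_3=(\lambda_1,\lambda_2)f_3
\]
and the formulas obtained by permuting the indices we get
\begin{equation}\label{tone}
t_{jk}=(\lambda_j,\lambda_k)-(a_j+a_k)p_{jk}.
\end{equation}

Define $\vt_1,\vt_2,\vt_3\in(0,\pi/2)$ by
\begin{equation}\label{angle}
\cos^2\vt_2=\frac{[a_1][a_3]}{[a_1+a_2][a_2+a_3]}
\end{equation}
and its cyclic permutations. The right-hand side lies strictly between 0 and
1 for all real $\hbar$, so the $\vt_j$ are real analytic functions on the
whole line. In particular, a linear relation between their Taylor series at
0 holds for all real $\hbar$. Moreover,
\begin{equation}\label{asym}
\vt_j=\frac\pi2-q^{-a_j}(1+o(1))\qquad(\hbar\to+\infty).
\end{equation}
Put $\Phi_{ijk}:=\Phi(\hbar t_{ij},\hbar t_{jk})$.

\begin{Prop}\label{plane}
On $M$ the operator $\varphi$ is antisymmetric, with determinant
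$a_1a_2a_3(a_1+a_2+a_3)$. We have $\vt_1(0)+\vt_2(0)+\vt_3(0)=\pi$. The
plane can be oriented so that, for each cyclic permutation $(i,j,k)$ of
$(1,2,3)$,
\begin{enumerate}
\item the rotation by $\vt_j(0)$ takes the line of $n_{ij}$ to the line of
$n_{jk}$,
\item $\Phi_{ijk}^{-1}$ is the rotation by $\vt_j(\hbar)-\vt_j(0)$.
\end{enumerate}
\end{Prop}
The proof is in Section~\ref{Aplane}. Formula (\ref{angle}) is the simplest
case of the $q$-Racah coefficients of \cite{KR}.

Now let $\alpha_1,\ldots,\alpha_r$ be mutually orthogonal simple roots with
all $(\lambda_j,\alpha_i)>0$, and put
\[
\nu:=\lambda_1+\lambda_2+\lambda_3-\alpha_1-\ldots-\alpha_r .
\]
The $f_{\alpha_i}$ commute, and a basis of the weight space $\nu$ is
obtained by applying each of them to one of the three legs of $v$. The
singular vectors of weight $\nu$ therefore form the tensor product
\[
M=M^{(1)}\ot\ldots\ot M^{(r)}
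\]
of the planes attached to the individual roots. No sum of two or more
$\alpha_i$ is a root, so only the Cartan part of $t$ and the terms with
$\pm\alpha_i$ act on this weight space. Orthogonality gives
\begin{equation}\label{tmany}
t_{jk}=(\lambda_j,\lambda_k)-\sum_i(\lambda_j+\lambda_k,\alpha_i)\,
p^{(i)}_{jk}.
\end{equation}
Operators in different planes commute, and $\log\Phi$ has no linear term.
Consequently, on $M$,
\begin{equation}\label{factor}
\varphi=\sum_i\varphi^{(i)},\qquad
\Phi_{jkl}=\Phi^{(1)}_{jkl}\ot\ldots\ot\Phi^{(r)}_{jkl}.
\end{equation}

\section{Cubic relations --- failure of the conjecture}

We first take $V_1=V_2=V_3=V$, a simple module of highest weight $\lambda$,
and write $\kappa_i:=(\lambda,\alpha_i)$. The three angles in the $i$-th
plane are then equal to $\vt(\kappa_i)$, where
\begin{equation}\label{hecke}
\cos\vt(\kappa)=\frac1{q^\kappa+q^{-\kappa}},\qquad
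\vt(\kappa)=\frac\pi3+\frac{\kappa^2\hbar^2}{8\sqrt3}+O(\hbar^4).
\end{equation}
The flip $\tau_{jk}$ is the tensor product of the reflections
$1-2p^{(i)}_{jk}$. By (\ref{sigma}) and (\ref{factor}), $\sigma_1$ and
$\sigma_2$ are also tensor products of reflections. By
Proposition~\ref{plane}, their mirrors in the $i$-th plane meet at the angle
$\vt(\kappa_i)$, so their product there is a rotation by twice this angle.

In each plane choose eigenvectors $m_+,m_-$ of the rotations, exchanged by
$1-2p_{12}$ and labelled so that $\tau_{12}\tau_{23}$ multiplies $m_+$ by
$e^{2\pi\sqrt{-1}/3}$. For a sign vector $s\in\{\pm1\}^r$ put
$m_s:=m_{s_1}\ot\ldots\ot m_{s_r}$. Then
$\sigma_1m_s=\tau_{12}m_s=m_{-s}$, and
\begin{align}
\sigma_1\sigma_2\,m_s&=
\exp\Big(2\sqrt{-1}\sum_is_i\vt(\kappa_i)\Big)m_s,\label{qrot}\\
\varphi\,m_s&=\sqrt{-3}\,\Big(\sum_is_i\kappa_i^2\Big)m_s.\label{crot}
\end{align}
For (\ref{crot}), note that by (\ref{tmany}) the operator $\varphi^{(i)}$ is
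$\kappa_i^2$ times the commutator of the two reflections
$1-2p_{12}^{(i)}$ and $1-2p_{23}^{(i)}$.

\begin{Thm}\label{mult}
Let $\nu=3\lambda-\alpha_1-\ldots-\alpha_r$. The multiplicity of the simple
module of highest weight $\nu$ in the cubic part
\begin{enumerate}
\item of $P(V)$ is the number of pairs $\{s,-s\}$ such that
\[
\sum_is_i\equiv0\pmod 3\qquad\mbox{and}\qquad\sum_is_i\kappa_i^2=0,
\]
\item of $S_q(V)$ is the number of pairs $\{s,-s\}$ such that
\[
\sum_{i:\ \kappa_i=\kappa}s_i=0\qquad\mbox{for every }\kappa .
\]
\end{enumerate}
\end{Thm}
{\em Proof.} At $\hbar=0$, formula (\ref{qrot}) shows that the symmetric and
the antisymmetric tensors in $M$ have the bases $m_s+m_{-s}$ and
$m_s-m_{-s}$, indexed by the pairs $\{s,-s\}$ with $3\mid\sum s_i$. By
(\ref{crot}), $\varphi$ maps $m_s-m_{-s}$ to
$\sqrt{-3}\,(\sum s_i\kappa_i^2)(m_s+m_{-s})$. The first multiplicity is the
dimension of the cokernel of this map.

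The second is the dimension, over $\C((\hbar))$, of the quotient of $M$ by
the images of $1-\sigma_1$ and $1-\sigma_2$. The span of $m_s,m_{-s}$
contributes 1 if the eigenvalue in (\ref{qrot}) is 1, and 0 otherwise. If
the eigenvalue is 1, the function $\sum_\kappa n_\kappa\vt(\kappa)$ is
constant, where $n_\kappa:=\sum_{\kappa_i=\kappa}s_i$. Applying (\ref{asym})
to the least $\kappa$ with $n_\kappa\ne0$, we see that this forces all
$n_\kappa$ to vanish. Conversely, if they vanish the eigenvalue is 1.
\hfill$\square$

\begin{Rem}
{\rm For $r=2$ both conditions reduce to $\kappa_1=\kappa_2$. If the two
planes are given the parameters $q$ and $\bar q$ instead, their angles
cancel when $(q+q^{-1})^2=(\bar q+\bar q^{-1})^2$. This is the condition
`$|q|=1$ or $\bar q^2=q^2$' found in \cite{Zak}. Theorem~\ref{mult} says
that, in the quantum case, cancellation always comes from such pairs.}
\end{Rem}

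\begin{Cor}\label{simple}
If the rank of $\g$ is at least $7$, Conjecture~\ref{conj} fails for
infinitely many simple modules.
\end{Cor}
{\em Proof.} The Dynkin diagram is bipartite, so there are four mutually
orthogonal simple roots. For any positive common multiple $N$ of the numbers
$(\alpha_i,\alpha_i)/2$, there is a dominant $\lambda$ with
\[
(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(N,7N,5N,5N).
\]
The vector $s=(1,1,-1,-1)$ satisfies the first condition of
Theorem~\ref{mult}. No $s$ satisfies the second, since the value $N$ occurs
once. \hfill$\square$

\medskip
Two roots suffice if $V$ is allowed to be reducible. Let
$V=V_1\oplus V_2\oplus V_3$. Both algebras are graded by the degrees in the
three summands, and we look at the degree $(1,1,1)$. In $P(V)$ this
component is the cokernel of $\varphi$ on $V_1\ot V_2\ot V_3$.

The corresponding part of $V^{\ot3}$ is the sum of six products
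$V_i\ot V_j\ot V_k$, which $\sigma_1$ and $\sigma_2$ link into a hexagon. So
the component of $S_q(V)$ is the cokernel of $(\sigma_1\sigma_2)^3-1$ on
$V_1\ot V_2\ot V_3$. Identify the six products by flips. Then $\sigma_1$
becomes the identity, and $\sigma_2$ acts on the product with order
$(i,j,k)$ as $\Phi_{ikj}^{-1}\Phi_{ijk}=\Phi_{jki}\Phi_{ijk}$. Going round
the hexagon, we apply $\sigma_2$ at the orders $123$, $312$, $231$. Hence
\[
(\sigma_1\sigma_2)^3=H^2,\qquad H:=\Phi_{312}\Phi_{231}\Phi_{123}.
\]
By Proposition~\ref{plane}, in each plane $H^{-1}$ is the rotation by
\[
\Theta:=\vt_1+\vt_2+\vt_3-\pi .
\]

\begin{Thm}\label{all}
If $\g$ is not of type $A_1$, $A_2$, $B_2$ or $G_2$, Conjecture~\ref{conj}
fails in degree three for a sum of three simple modules.
\end{Thm}
{\em Proof.} There are two orthogonal simple roots $\alpha,\alpha'$. Let $N$
be a positive common multiple of $(\alpha,\alpha)/2$ and
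$(\alpha',\alpha')/2$. Choose the highest weights so that the triple
$(a_1,a_2,a_3)$ is $(2N,3N,3N)$ for $\alpha$ and $(N,4N,4N)$ for $\alpha'$.

In both planes $\det\varphi=144N^4$. By (\ref{factor}), the eigenvalues of
$\varphi$ on the four-dimensional space $M$ are
$12N^2\sqrt{-1}\,(\pm1\pm1)$, and its cokernel has dimension 2.

Let $\Theta,\Theta'$ be the angles of the two planes. They vanish at
$\hbar=0$, and the eigenvalues of $H^2$ on $M$ are
$\exp(2\sqrt{-1}(\pm\Theta\pm\Theta'))$. By (\ref{asym}), as
$\hbar\to+\infty$,
\[
\Theta+\Theta'\to\pi,\qquad \Theta-\Theta'=q^{-N}(1+o(1)).
\]
Neither function vanishes identically, so $H^2-1$ is invertible on $M$ over
$\C((\hbar))$. Thus in degree $(1,1,1)$ the simple module of highest weight
$\nu$ occurs twice in $P(V)$ and does not occur in $S_q(V)$.
\hfill$\square$

\section{The underlying variety}

The zero set of the ideal defining $P(V)$ is the cone
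\[
X(V):=\{\xi\in V^*:\ \varphi(\xi\ot\xi\ot\xi)=0\}.
\]
Let $\fl\oplus\fu$ be a parabolic subalgebra of $\g$, with Levi factor $\fl$
and nilradical $\fu$. Let $\theta$ be an automorphism of $\fl$ which
preserves the form and satisfies $\theta^2=1$, and let $\fk$ be its fixed
subalgebra. We call a subalgebra of the form $\fk\oplus\fu$
{\em horosymmetric}. The cases $\fu=0$ and $\theta=1$ are allowed.

\begin{Prop}\label{stab}
A vector $\xi\in V^*$ lies in $X(V)$ if and only if it is annihilated by a
horosymmetric subalgebra. In this case its annihilator is itself
horosymmetric, and the corresponding $\theta$ lifts to a finite connected
cover $L$ of the Levi subgroup of $G$ with Lie algebra $\fl$.
\end{Prop}
This is proved in Section~\ref{Astab}.

Let $K$ be the identity component of the fixed group of $\theta$ in $L$. It
is reductive, so $Y:=L/K$ is a smooth affine variety. Denote by $t^\fl$ the
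inverse of the form restricted to $\fl$, and put
$\Phi^\fl:=\Phi(\hbar t^\fl_{12},\hbar t^\fl_{23})$.

\begin{Prop}[after Donin and Shnider]\label{symm}
The multiplication of $A:=\C[Y]$ has an $L$-equivariant deformation $\mu$ on
$A[[\hbar]]$ such that
\begin{equation}\label{mu}
\mu\tau=\mu,\qquad \mu(\mu\ot1)=\mu(1\ot\mu)\Phi^\fl .
\end{equation}
\end{Prop}
Smooth functions on symmetric spaces of semisimple groups are treated in
\cite{DS}. The version stated here is proved in Section~\ref{Asymm}.

\begin{Thm}\label{red}
For every $\g$ and $V$, the kernel of $P(V)\to S_0(V)$ is nilpotent.
\end{Thm}
{\em Proof.} By the Nullstellensatz we have to show that, for $\xi\in X(V)$
and every $m$, the functional $\xi^{\ot m}$ vanishes on $\bar I_m$. It is
enough to find a $\C[[\hbar]]$-linear functional $\Xi$ on
$V^{\ot m}[[\hbar]]$ with
\[
\Xi\sigma_j=\Xi\quad(1\le j<m),\qquad \Xi\equiv\xi^{\ot m}\pmod\hbar .
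\]
Indeed, such a $\Xi$ vanishes on $I_m$, and we can take lowest coefficients.

Let $\fk\oplus\fu$ be the annihilator of $\xi$. Define
\[
F\colon V\to A,\qquad F(x)(gK):=\langle g\xi,x\rangle\quad(g\in L).
\]
This map is $L$-equivariant. It vanishes on $\fu V$, because $\fu$
annihilates $\xi$ and is normalized by $L$. Since
$t-t^\fl\in\fu\ot\g+\g\ot\fu$, we obtain
\[
F^{\ot m}\,t_{ij}=t^\fl_{ij}\,F^{\ot m}.
\]
So $F^{\ot m}$ intertwines the operators (\ref{sigma}) with the operators
$\sigma_j^\fl$ given by the same formula for $t^\fl$.

Let $\mu^{(m)}$ be the $\mu$-product of $m$ factors with all brackets to the
left. Equations (\ref{mu}) give
\[
\mu(\mu\ot1)(\Phi^\fl)^{-1}\tau_{23}\Phi^\fl
=\mu(1\ot\mu)\tau_{23}\Phi^\fl=\mu(\mu\ot1).
\]
For $j\geq2$, take as the first argument the product of the first $j-1$
factors. As $\mu$ is equivariant, we get
$\mu^{(m)}\sigma^\fl_j=\mu^{(m)}$. For $j=1$ this equality is the
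commutativity of $\mu$. Hence $\mu^{(m)}F^{\ot m}$, followed by evaluation
at the base point of $Y$, is the required $\Xi$. \hfill$\square$

\begin{Cor}
The Gelfand--Kirillov dimension of $S_q(V)$ equals $\dim X(V)$.
Conjecture~\ref{conj} holds whenever $P(V)$ is reduced. In particular,
$S_q(V)$ is a flat deformation of $S(V)$ if and only if the $r$-matrix
bracket on $S(V)$ satisfies the Jacobi identity.
\end{Cor}
Indeed, $S_q(V)$ has the Hilbert series of the commutative algebra $S_0(V)$,
whose variety is $X(V)$. The other two statements are immediate from
Theorem~\ref{red} and (\ref{surj}). For simple $V$ the last statement was
obtained in \cite{Z1} by means of a classification.

\section{The Lorentz algebra}

We write out Theorem~\ref{all} for
$\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with both roots of square length
2. Let $V(a,b)$ be the simple module of dimension $(a+1)(b+1)$ and highest
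weight $(a,b)$, and take
\[
V=V(2,1)\oplus V(3,4)\oplus V(3,4).
\]
The angles of the two planes are given by
\begin{align*}
\cos\vt_1&=\frac{[3]}{[5]},&
\cos^2\vt_2=\cos^2\vt_3&=\frac{[2][3]}{[5][6]},\\
\cos\vt'_1&=\frac{[4]}{[5]},&
\cos^2\vt'_2=\cos^2\vt'_3&=\frac{[4]}{[5][8]} .
\end{align*}
In degree $(1,1,1)$, the module $V(6,7)$ occurs twice in $P(V)$ and is
absent from $S_q(V)$.

The example has a geometric reading. By Heron's formula, $\sqrt{\det\varphi}$
is the area of the Euclidean triangle with sides $a_j+a_k$. By the
half-angle formula, $2\Theta$ is the area of the hyperbolic triangle with
sides $\hbar(a_j+a_k)/2$. The triangles with sides $5,5,6$ and $5,5,8$ both
have Euclidean area 12, but their hyperbolic areas are different functions
of $\hbar$.

Adding a trivial summand to $V$ adjoins a central variable to both algebras.
Their dimensions then differ in every degree from three on, so the Hilbert
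polynomials differ as well.

We do not decide whether (\ref{surj}) is always an isomorphism for the four
types excluded in Theorem~\ref{all}, nor do we determine the least rank in
which it fails for a simple module.

\section{Appendix}

\subsection{The angles}\label{Aplane}

We prove Proposition~\ref{plane}. By (\ref{tone}) the $t_{jk}$ are
symmetric, and a Lie polynomial of even degree in symmetric operators is
antisymmetric. So $\varphi$ is antisymmetric, and each $\Phi_{ijk}$ is a
rotation by an angle divisible by $\hbar$.

The vectors $n_{12},n_{23},n_{31}$ have sum zero, so they are the sides of a
triangle. We have
\[
\langle n_{12},n_{12}\rangle=\frac1{a_1}+\frac1{a_2},\qquad
\langle n_{12},n_{23}\rangle=-\frac1{a_2},
\]
and cyclically. It follows that the angles of the triangle are the
$\vt_j(0)$. This gives their sum, and also statement~1, since the sides of a
triangle turn in the same sense at all three vertices. Further,
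$\varphi=(a_1+a_2)(a_2+a_3)[p_{12},p_{23}]$, and
\[
\det[p_{12},p_{23}]=\cos^2\vt_2(0)\,\sin^2\vt_2(0)
=\frac{a_1a_3\cdot a_2(a_1+a_2+a_3)}{(a_1+a_2)^2(a_2+a_3)^2},
\]
which gives $\det\varphi$.

It remains to prove statement~2, say for $\Phi_{123}$. Let $\psi$ be the
angle from the line of $n_{12}$ to the line of $\Phi_{123}^{-1}n_{23}$. Then
\[
\cos^2\psi=\tr(p_{12}p'),\qquad p':=\Phi_{123}^{-1}p_{23}\Phi_{123}.
\]
Let $b_1,b_2$ denote the braidings of the first two and of the last two
legs. On $(V_1\ot V_2)\ot V_3$ we have $b_1^2=e^{\hbar t_{12}}$ and
$b_2^2=\Phi_{123}^{-1}e^{\hbar t_{23}}\Phi_{123}$. The product $b_1^2b_2^2$
is conjugate, by $b_2$, to $b_2b_1^2b_2$ acting on $(V_1\ot V_3)\ot V_2$. By
the hexagon equations, the latter is the double braiding of $V_1\ot V_3$
with $V_2$. Hence $b_1^2b_2^2$ has the same trace on $M$ as
$e^{\hbar(t_{12}+t_{23})}$.

The sum $t_{12}+t_{23}+t_{31}$ is a combination of Casimir operators, so it
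is a scalar on $M$. Taking the trace in (\ref{tone}), we find
\[
(a_1+a_2)p_{12}+(a_2+a_3)p_{23}=(a_1+a_2+a_3)-(a_3+a_1)p_{31}.
\]
This operator has the eigenvalues $a_1+a_2+a_3$ and $a_2$. Put
$x_j:=e^{-\hbar a_j}$. After cancelling the common scalar factor, the
equality of traces reads
\[
\tr\Big(\big(1-(1-x_1x_2)p_{12}\big)\big(1-(1-x_2x_3)p'\big)\Big)
=x_2+x_1x_2x_3 .
\]
The left-hand side equals $x_1x_2+x_2x_3+(1-x_1x_2)(1-x_2x_3)\cos^2\psi$.
Therefore
\[
\cos^2\psi=\frac{x_2(1-x_1)(1-x_3)}{(1-x_1x_2)(1-x_2x_3)}=\cos^2\vt_2 .
\]
Since $\psi(0)=\vt_2(0)$ lies in $(0,\pi/2)$, where $\cos^2$ has non-zero
derivative, we conclude that $\psi=\vt_2$.

\subsection{Stabilizers}\label{Astab}

We prove Proposition~\ref{stab}. Let $\fh$ be the annihilator of $\xi$ and
$\fm:=\fh^\perp$. The tensor $\varphi(\xi\ot\xi\ot\xi)$ is the image of
$\varphi$ in $\Lambda^3(\g/\fh)\subset\Lambda^3V^*$. Up to a factor,
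$\varphi$ corresponds to the three-form $([x,y],z)$. So $\xi\in X(V)$ if and
only if this form vanishes on $\fm$, that is,
\begin{equation}\label{mm}
[\fm,\fm]\subset\fh .
\end{equation}
If $\fh$ contains a horosymmetric $\fk\oplus\fu$, then
$\fm\subset\fm'\oplus\fu$, where $\fm'$ is the $(-1)$-eigenspace of
$\theta$. Hence $[\fm,\fm]\subset\fk\oplus\fu$, and (\ref{mm}) holds.

Conversely, assume (\ref{mm}). Our form is a positive rational multiple of
the Killing form on each simple ideal. It is therefore proportional to the
trace form of a faithful representation. Such a form is non-degenerate on
reductive algebraic subalgebras, being definite on their compact forms. It
also makes the unipotent radical of an algebraic subalgebra orthogonal to
that subalgebra. Since $\fh$ is algebraic, $\fu:=\fh\cap\fm$ is the Lie
algebra of the unipotent radical of the stabilizer of $\xi$.

By invariance $[\fh,\fm]\subset\fm$. Together with (\ref{mm}) this shows
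that $\fp:=\fh+\fm=\fu^\perp$ is a subalgebra, and then
$[\fp,\fu]\subset\fu$. By the Borel--Tits theorem \cite[\S30.3]{Hum}, there
is a parabolic subalgebra $\fp'$ which contains the normalizer of $\fu$ and
whose nilradical $\fp'^\perp$ contains $\fu$. The first inclusion gives
$\fp\subset\fp'$ and the second gives $\fp'\subset\fp$. Thus $\fp$ is
parabolic, with nilradical $\fu$.

Choose a Levi factor $\fl$ of $\fp$, and put $\fk:=\fh\cap\fl$ and
$\fm':=\fm\cap\fl$. Then $\fh=\fk\oplus\fu$, the sum $\fl=\fk\oplus\fm'$ is
orthogonal, and
\[
[\fk,\fk]\subset\fk,\qquad[\fk,\fm']\subset\fm',\qquad
[\fm',\fm']\subset\fk .
\]
So the map $\theta$, equal to $1$ on $\fk$ and $-1$ on $\fm'$, exhibits
$\fh$ as horosymmetric.

Finally, $\theta$ splits the centre $\fz$ of $\fl$ into eigenspaces
$\fz^+\oplus\fz^-$. The space $\fz^+=\fz\cap\fh$ is algebraic, so it is
spanned by cocharacters. The same holds for its orthogonal complement
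$\fz^-$, because the form is rational and definite on cocharacters. Let
$Z^\pm$ be the corresponding tori, and $L'$ the simply connected group of
$[\fl,\fl]$. Then $L:=Z^+\times Z^-\times L'$ is a finite cover of the Levi
subgroup. The automorphism $\theta$ lifts to $L'$, acts trivially on $Z^+$
and acts on $Z^-$ by inversion.

\subsection{The product on a symmetric space}\label{Asymm}

We prove Proposition~\ref{symm}. The reductive group
$\Gamma:=L\rtimes\mathbb{Z}_2$, with $\mathbb{Z}_2$ acting by $\theta$, acts
on $Y$ and preserves $t^\fl$. We construct a $\Gamma$-equivariant $\mu$
order by order, starting from the multiplication of $A$.

Suppose that $\mu$ is commutative and $\Gamma$-equivariant, and that for
some $n\geq1$
\[
D:=\mu(\mu\ot1)-\mu(1\ot\mu)\Phi^\fl\equiv\hbar^nO\pmod{\hbar^{n+1}} .
\]
Then $O\colon A^{\ot3}\to A$ is $\Gamma$-equivariant. Let $\delta$ be the
Hochschild differential of $A$.

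Multiply four arguments in the five possible bracketings, and use
associators to refer each product to the left bracketing. By the pentagon
equation this is unambiguous. Modulo $\hbar^{n+1}$, the differences between
neighbouring bracketings are $\hbar^n$ times the five terms of $\delta O$.
The differences add up to zero, so $\delta O=0$.

Commutativity and the identity $\Phi(B,A)=\Phi(A,B)^{-1}$ give
$D\tau_{13}=-D(\Phi^\fl)^{-1}$. Hence
\begin{equation}\label{rev}
O(c,b,a)=-O(a,b,c).
\end{equation}

As $Y$ is smooth and affine, the Hochschild--Kostant--Rosenberg theorem
\cite{HKR} applies: the antisymmetrization of the cocycle $O$ is a trivector
field, and $O$ is a coboundary if this field is zero. The field is
$\Gamma$-invariant. It vanishes at the base point, since $\theta$ fixes that
point and acts as $-1$ on the tangent space. By homogeneity it vanishes
everywhere. So $O=\delta B$ for some linear map $B\colon A\ot A\to A$.

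We may take $B$ to be equivariant. Indeed, the restriction of a cochain to a
finite-dimensional $\Gamma$-submodule $E$ of $A^{\ot j}$ lies in the
rational module $\operatorname{Hom}(E,A)$. Taking invariant components is
compatible with enlarging $E$ and commutes with $\delta$.

We may also take $B$ to be symmetric. Since $A$ is commutative,
$\delta(B\tau)(a,b,c)=-\delta B(c,b,a)$, and by (\ref{rev}) this equals
$O(a,b,c)$. So $B$ can be replaced by $(B+B\tau)/2$.

Now $\mu+\hbar^nB$ is commutative and $\Gamma$-equivariant, and for this
product the coefficient of $\hbar^n$ in $D$ is $O-\delta B=0$. This
completes the induction.

\end{document}
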